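\documentclass[12pt]{article}
\usepackage[a4paper,text={140mm,215mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cat}{\textbf{\textup{Cat}}}
\newcommand{\SSet}{\textbf{\textup{SSet}}}
\newcommand{\ACat}[1]{#1\textup{-}\Cat}
\newcommand{\ASSet}[1]{#1\textup{-}\SSet}
\newcommand{\EM}{E\mathcal M}
\newcommand{\EMG}{\EM\textup{-}G}
\newcommand{\nerve}{\mathrm{N}}
\newcommand{\blank}{\textup{--}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Sd}{Sd}
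\DeclareMathOperator{\Ex}{Ex}
\let\phi=\varphi

\title{\bfseries A SHORT PROOF THAT $\bm G$-CATEGORIES\\ MODEL UNSTABLE $\bm G$-GLOBAL\\ HOMOTOPY THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.} We give a short proof of Lenz's theorem that small
categories with an action of a discrete group $G$ model unstable $G$-global
homotopy theory. The model structures come from one Mayer--Vietoris argument
over the poset $0\to1\gets2$, which replaces the theory of equivariant Dwyer
maps, and the Quillen equivalences are checked on orbits alone. The same method
shows directly that categorical homotopy fixed points give a model of proper
$G$-equivariant homotopy theory.
\end{quote}

\section*{Introduction}
Small categories carry the same homotopy theory as spaces. For homotopy
categories this is due to Quillen \cite[VI.3]{illusie}, and Thomason
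\cite{thomason} realized the comparison by a Quillen equivalence between
simplicial sets and a model structure on $\Cat$.

Thomason's theorem has since been refined in two directions. Bohmann, Mazur,
Osorno, Ozornova, Ponto, and Yarnall \cite{bmoopy} treated categories with an
action of a discrete group $G$, testing weak equivalences on fixed points.
Schwede \cite{schwede} showed that plain categories model global homotopy theory
if one tests on the categories of $H$-objects for all finite groups $H$. Lenz
\cite{lenz} then proved that $\ACat G$ models the unstable $G$-global homotopy
theory of \cite{g-global} if one tests on categorical homotopy fixed points
along all homomorphisms from finite groups to $G$.

The main difficulty in these results is that pushouts of categories are hard to
control. Lenz develops Dwyer maps for group and monoid actions, writes down the
morphisms of a pushout along such a map, and deduces that the pushout commutes
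with fixed points. He combines this with Schwede's parallel computation for
functor categories, with Thomason's result on the nerves of such pushouts, and
with an analysis of an equivariant subdivision functor.

Here we prove Lenz's theorem in full (Theorem~\ref{thm:main}) without these
steps. When a twice subdivided cell is attached to a category, the result maps
to the poset
\[
V=(0\to1\gets2),
\]
and the three fibres are the old category, a collar, and the interior of the
cell. The parts over $\{0,1\}$ and $\{1,2\}$ form a cover. The first deformation
retracts onto the old category, and the second does not depend on the attaching
map. This description involves only functors into posets and natural
transformations, so it survives every functor $\Fun_M(T,\blank)$ of equivariant
maps that leaves posets unchanged. We never need to know the morphisms of the
pushout, or whether $\Fun_M(T,\blank)$ preserves it. Fixed points and homotopy
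fixed points are both functors of this kind, so one lemma
(Lemma~\ref{lemma:key}) produces all the categorical model structures of
\cite{lenz}. The Quillen equivalences are then tested on orbits, where nothing
has to be subdivided. The model structures of \cite{thomason,bmoopy,schwede} are
not used.

Several ingredients are borrowed. The collar and the cover come from Thomason's
proof \cite[Propositions~4.2 and~4.3]{thomason}, and we handle them by functors
to $[1]$ as Ara and Maltsiniotis do \cite[\S2]{am}. The use of orbits goes back
to Dwyer and Kan \cite{dk}. Our condition on $T$ is modelled on those of Schwede
\cite[Theorem~1.5]{schwede} and Gu \cite{gu}, both of whom work with the
explicit pushout. Our two cell inductions are standard and also occur in
\cite[Proposition~2.2]{lenz}. The computations in Lemmas~\ref{lemma:free}
and~\ref{lemma:unit} are due to Lenz, and we include their proofs. What is new
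is to apply $\Fun_M(T,\blank)$ to the cover rather than to the pushout, and the
resulting route to the theorem.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes the reference model and lists the classical facts
we use. Section~\ref{sec:recognition} contains a formal criterion for Quillen
equivalences. In Section~\ref{sec:monoid} we prove the key lemma and construct
model structures for actions of categorical monoids. Section~\ref{sec:main}
deduces the main theorem and its proper equivariant companion.

\section{Preliminaries}\label{sec:prelim}
\subsection{The reference model}
Let $\mathcal M$ be the monoid of injective self-maps of $\omega=\{0,1,\dots\}$.
A finite subgroup $H\subset\mathcal M$ is \emph{universal} if every countable
$H$-set admits an equivariant injection into $\omega$. Every finite group $H$ is
isomorphic to a universal subgroup, since we can identify $\omega$ with
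$\coprod_{H'\subset H}\omega\times H/H'$. Any subgroup of $\mathcal M$ acts
freely on $\mathcal M$ from the right, because injections can be cancelled on
the left.

Fix a discrete group $G$, and let $\mathcal U_G$ be the set of homomorphisms
$\phi\colon H\to G$ with $H\subset\mathcal M$ universal. For any homomorphism
$\phi$ we write $(\blank)^\phi$ for the fixed points under its graph
$\Gamma_\phi=\{(h,\phi(h))\}$. For a set $X$, let $EX$ be the indiscrete category
on $X$, which has exactly one morphism between any two objects; its nerve gets
the same name. Thus $\EM\times G$ is a monoid both in $\Cat$ and in $\SSet$, and
we write $\ACat\EMG$ and $\ASSet\EMG$ for the categories of objects on which it
acts.

\begin{prop}[\cite{dk}; see {\cite[Proposition~1.1.2]{g-global}}]\label{prop:reference}
Let $Q$ be a simplicial monoid and $\mathcal F$ a set of finite subgroups of
$Q_0$. The maps $f$ for which $f^H$ is a weak equivalence, respectively a Kan
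fibration, for all $H\in\mathcal F$ are the weak equivalences and fibrations of
a combinatorial model structure on $\ASSet Q$. Its cofibrations are generated by
the maps $Q/H\times(\partial\Delta^n\hookrightarrow\Delta^n)$ with
$H\in\mathcal F$.
\end{prop}

Unstable $G$-global homotopy theory is defined by the case $Q=\EM\times G$ and
$\mathcal F=\{\Gamma_\phi:\phi\in\mathcal U_G\}$.

\subsection{Classical facts}
Let $\mathrm h$ be the left adjoint of the nerve $\nerve$, and put
\[
L=\mathrm h\Sd^2\colon\SSet\rightleftarrows\Cat:\!R=\Ex^2\nerve .
\]
The functor $R$ preserves filtered colimits, and there is a natural weak
equivalence $e\colon\nerve\Rightarrow R$ that is bijective on vertices
\cite{kan}. A functor $f$ is a \emph{Thomason weak equivalence} or
\emph{Thomason fibration} if $Rf$ is a weak equivalence or a Kan fibration.

For $K\subset\Delta^n$, the double barycentric subdivision $\Sd^2K$ is the nerve
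of the poset of nonempty chains of nondegenerate simplices of $K$, ordered by
inclusion. Hence $LK$ is this poset. In particular $L\Delta^0$ is a point, and
$L\Delta^n$ and $L\Lambda^n_k$ have weakly contractible nerves.

Suppose a group $\Gamma$ acts on a category $X$, freely on objects. Then the
objects and morphisms of $X/\Gamma$ are the orbits of those of $X$, and a
morphism of $X/\Gamma$ lifts uniquely once a lift of its source is chosen.
Consequently
\begin{equation}\label{eq:free-quotient}
(\nerve X)/\Gamma\cong\nerve(X/\Gamma).
\end{equation}

We use the usual properties of homotopy pushouts in $\SSet$ without comment.
They include the pushouts along injections, they satisfy the pasting and gluing
lemmas, and they are closed under levelwise weak equivalences, retracts, and
filtered colimits. Weak equivalences are closed under filtered colimits too.

Finally, we need the transfer theorem \cite[Theorem~11.3.2]{hirschhorn}. Let
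$F\colon\mathscr C\rightleftarrows\mathscr D:\!U$ be an adjunction, where
$\mathscr D$ is locally presentable and $\mathscr C$ is a model category
cofibrantly generated by $I$ and $J$. If $U$ sends relative $FJ$-cell complexes
to weak equivalences, then $\mathscr D$ has a model structure, cofibrantly
generated by $FI$ and $FJ$, whose weak equivalences and fibrations are created
by $U$.

\section{Recognizing Quillen equivalences}\label{sec:recognition}
\begin{defi}\label{defi:detecting}
A \emph{detecting family} on a combinatorial model category $\mathscr C$ is a
set-indexed family of right adjoints $\Psi_i\colon\mathscr C\to\SSet$ such that:
\begin{enumerate}
\item A map $f$ is a weak equivalence or fibration if and only if every
$\Psi_if$ is.
\item Each $\Psi_i$ preserves the initial object, sends pushouts along
cofibrations to homotopy pushouts, and preserves filtered colimits up to weak
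equivalence (that is, the comparison map is a weak equivalence).
\end{enumerate}
We write $K\mapsto O_i\otimes K$ for the left adjoint of $\Psi_i$ and call the
objects $O_i=O_i\otimes\Delta^0$ the \emph{generators} of the family.
\end{defi}

\begin{ex}\label{ex:reference}
In Proposition~\ref{prop:reference}, the functors $(\blank)^H$ form a detecting
family with generators $Q/H$. Indeed, cofibrations are injective, and fixed
points of a finite group preserve the empty set, pushouts along injections, and
filtered colimits.
\end{ex}

\begin{lemma}\label{lemma:proper}
If $\mathscr C$ has a detecting family, then it is proper and filtered colimits
in it are homotopical. A square is a homotopy pushout or pullback if and only if
its image under every $\Psi_i$ is.
\end{lemma}
\begin{proof}
Each $\Psi_i$ sends pushouts along cofibrations to homotopy pushouts and
pullbacks along fibrations to homotopy pullbacks. Properness and the claim on
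filtered colimits therefore follow from the same statements in $\SSet$.

Given a square with span $B\gets A\to C$ and last corner $D$, factor $A\to B$ as
a cofibration $A\to B'$ followed by a weak equivalence. The square is a homotopy
pushout if and only if $B'\amalg_AC\to D$ is a weak equivalence, and
$\Psi_i(B'\amalg_AC)$ is a homotopy pushout of
$\Psi_iB\gets\Psi_iA\to\Psi_iC$. This proves the claim for pushouts. The
argument for pullbacks is dual.
\end{proof}

\begin{prop}\label{prop:recognition}
Let $\mathscr C$ and $\mathscr D$ have detecting families $(\Psi_i)$ and
$(\Psi'_i)$, and let $F\colon\mathscr C\rightleftarrows\mathscr D:\!U$ be an
adjunction with $\Psi_iU\cong\Psi'_i$ for all $i$. Then $U$ creates weak
equivalences, fibrations, homotopy pushouts, and homotopy pullbacks. If the unit
$\eta$ is a weak equivalence on the generators $O_i$ of $\mathscr C$, then
$F\dashv U$ is a Quillen equivalence.
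\end{prop}
\begin{proof}
The first claim follows from the definition and Lemma~\ref{lemma:proper}. So $F$
is left Quillen, and it remains to show that $\eta_X$ is a weak equivalence for
cofibrant $X$. Call any object $X$ \emph{good} if $\eta_X$ is a weak
equivalence, that is, if $\Psi_jX\to\Psi'_jFX$ is one for all $j$.

Both $\Psi_j$ and $\Psi'_jF$ satisfy Definition~\ref{defi:detecting}(2) and send
acyclic cofibrations to weak equivalences. Thus the good objects include
$\varnothing$ and are closed under pushouts along cofibrations, filtered
colimits, and retracts. They also include $O_i\otimes\Delta^n$, which receives
an acyclic cofibration from $O_i$. By induction on the dimension, attaching one
simplex at a time, $O_i\otimes K$ is good for every finite $K$.

The maps $O_i\otimes(\partial\Delta^n\hookrightarrow\Delta^n)$ detect the
acyclic fibrations, so every cofibrant object is a retract of a cell complex
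built from them. As their sources and targets are good, so is every cofibrant
object.
\end{proof}

\section{Actions of categorical monoids}\label{sec:monoid}
Let $M$ be a monoid in $\Cat$. The category $\ACat M$ of small categories with a
left $M$-action is locally presentable, and its limits and colimits are computed
in $\Cat$. Posets always carry the trivial action. For $T\in\ACat M$, the functor
$T\times\blank\colon\Cat\to\ACat M$ has the right adjoint $\Fun_M(T,\blank)$,
the category of equivariant functors and equivariant transformations. We put
\[
\Phi_T=\nerve\Fun_M(T,\blank),
\]
so that an $n$-simplex of $\Phi_TC$ is an equivariant functor $T\times[n]\to C$.

\subsection{Attaching a cell}
\begin{defi}
An $M$-category $T$ is \emph{transitive} if the inclusion of constant functors
$P\to\Fun_M(T,P)$ is an isomorphism for every poset $P$. It is an \emph{orbit}
if in addition $\Phi_T$ preserves filtered colimits up to weak equivalence.
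\end{defi}

\begin{ex}\label{ex:orbit}
For a finite subgroup $H\subset\Ob M$ we have $\Fun_M(M/H,C)\cong C^H$, so $M/H$
is an orbit.
\end{ex}

\begin{lemma}\label{lemma:key}
Let $K\subset K'\subset\Delta^n$, let $S$ be any $M$-category, and let
\[
\begin{tikzcd}
A=S\times LK\arrow[r]\arrow[d,hook] & C\arrow[d]\\
B=S\times LK'\arrow[r] & D
\end{tikzcd}
\]
be a pushout in $\ACat M$. If $T$ is transitive, then $\Phi_T$ sends this square
to a homotopy pushout.
\end{lemma}
\begin{proof}
Define a map of posets $p\colon LK'\to V=(0\to1\gets2)$ by sending a chain
$\sigma$ to $0$ if all its members lie in $K$, to $2$ if none do, and to $1$
otherwise. Together with the constant functor $0$ on $C$, this makes the square
a pushout of $M$-categories over $V$, with $A$ and $C$ lying over $0$. For $X$
over $V$, write $X_{01}$, $X_{12}$, and $X_1$ for the preimages of the upward
closed subsets $\{0,1\}$, $\{1,2\}$, and $\{1\}$.

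Each of these is the fibre over $1$ of a functor to $[1]$. Taking that fibre is
a left adjoint $\Cat/[1]\to\Cat$, whose right adjoint adjoins a new initial
object lying over $0$. It therefore preserves pushouts, which gives
\begin{equation}\label{eq:pieces}
D_{01}\cong B_{01}\amalg_AC,\qquad D_{12}\cong B_{12},\qquad D_1\cong B_1.
\end{equation}

\emph{The cover.} Write $\Phi=\Phi_T$, and let $X$ be $B$ or $D$. Since
$\Phi V=\nerve V$, a simplex $T\times[m]\to X$ of $\Phi X$ lies over a chain in
$V$, and no chain contains both $0$ and $2$. Hence $\Phi X$ is the union of
$\Phi X_{01}$ and $\Phi X_{12}$, whose intersection is $\Phi X_1$. By
\eqref{eq:pieces}, the left square and the outer rectangle in
\begin{equation}\label{eq:cover}
\begin{tikzcd}
\Phi B_1\arrow[r]\arrow[d,hook] & \Phi B_{01}\arrow[r]\arrow[d,hook] & \Phi D_{01}\arrow[d,hook]\\
\Phi B_{12}\arrow[r] & \Phi B\arrow[r] & \Phi D
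\end{tikzcd}
\end{equation}
are thus pushouts. So the right square is a pushout along an injection, and
hence a homotopy pushout.

\emph{The collar.} If $p(\sigma)\ne2$, then the members of $\sigma$ that lie in
$K$ form a nonempty chain $\sigma\cap K$. The inclusions
$\sigma\cap K\subset\sigma$ define an equivariant homotopy
$B_{01}\times[1]\to B_{01}$ from a retraction onto $A$ to the identity, and this
homotopy is stationary on $A$. As $\blank\times[1]$ preserves pushouts, it glues
with the stationary homotopy of $C$ to a homotopy $D_{01}\times[1]\to D_{01}$
from a retraction onto $C$ to the identity. Since
$\Phi(X\times[1])\cong\Phi X\times\Delta^1$, the maps $\Phi A\to\Phi B_{01}$ and
$\Phi C\to\Phi D_{01}$ are homotopy equivalences.

The image of the given square is therefore levelwise weakly equivalent to the
right square of \eqref{eq:cover}.
\end{proof}

\subsection{The model structure}
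\begin{thm}\label{thm:model}
Let $\mathcal T$ be a set-indexed family of orbits. There is a unique model
structure on $\ACat M$ whose weak equivalences and fibrations are the maps $f$
for which $\Fun_M(T,f)$ is a Thomason weak equivalence, respectively a Thomason
fibration, for all $T\in\mathcal T$. It is combinatorial, with generating
cofibrations and generating acyclic cofibrations
\begin{equation}\label{eq:generators}
T\times(L\partial\Delta^n\hookrightarrow L\Delta^n)
\quad\text{and}\quad
T\times(L\Lambda^n_k\hookrightarrow L\Delta^n),\qquad T\in\mathcal T.
\end{equation}
The functors $R\Fun_M(T,\blank)$ form a detecting family whose generators are
the objects $T$. In particular, Lemma~\ref{lemma:proper} applies.
\end{thm}

We call this the \emph{$\mathcal T$-model structure}.

\begin{proof}
The functor $R\Fun_M(T,\blank)$ has left adjoint $T\times L(\blank)$, and it is
naturally weakly equivalent to $\Phi_T$. We transfer along the resulting
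adjunction $\prod_{\mathcal T}\SSet\rightleftarrows\ACat M$. For
$S,T\in\mathcal T$ and $K\subset\Delta^n$, transitivity gives
$\Phi_T(S\times LK)\cong\Phi_TS\times\nerve LK$. So $\Phi_T$ sends the maps
$S\times(L\Lambda^n_k\hookrightarrow L\Delta^n)$ to weak equivalences. It does
the same for their pushouts by Lemma~\ref{lemma:key}, and for transfinite
compositions of these because $T$ is an orbit. The transfer theorem now provides
the model structure.

As $\Phi_T\varnothing=\varnothing$, it only remains to see that $\Phi_T$ sends
the pushout of any map $A\to C$ along a cofibration $A\to B$ to a homotopy
pushout. The cofibration is a retract under $A$ of a relative cell complex, so
we may assume that it is one, with stages $B_\alpha$. Put
$D_\alpha=B_\alpha\amalg_AC$. If $X\to Y$ is the generating cofibration attached
at stage $\alpha$, then Lemma~\ref{lemma:key} applies to the left square and to
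the outer rectangle of
\[
\begin{tikzcd}
X\arrow[r]\arrow[d] & B_\alpha\arrow[r]\arrow[d] & D_\alpha\arrow[d]\\
Y\arrow[r] & B_{\alpha+1}\arrow[r] & D_{\alpha+1}.
\end{tikzcd}
\]
Hence $\Phi_T$ sends the right square to a homotopy pushout. The claim follows
by transfinite induction, pasting squares at successor stages and passing to
filtered colimits at limit stages.
\end{proof}

\subsection{Comparison with simplicial sets}
Since $R$ preserves products, the simplicial monoid $RM$ acts on $RC$ for every
$M$-category $C$. Restricting along the homomorphism $e\colon\nerve M\to RM$
gives a functor $R\colon\ACat M\to\ASSet{\nerve M}$; it is denoted by
$\Ex^2_{\nerve(M)}\nerve_M$ in \cite{lenz}. It preserves limits and filtered
colimits, so it has a left adjoint by the adjoint functor theorem for locally
presentable categories. For a subgroup $H\subset\Ob M$ we have
$(RC)^H\cong R(C^H)$. The map $e\colon\nerve C\to RC$ is equivariant by
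naturality, and on $H$-fixed points it is the weak equivalence
$e\colon\nerve(C^H)\to R(C^H)$.

\begin{thm}\label{thm:simplicial}
Let $\mathcal F$ be a set of finite subgroups of $\Ob M$, each acting freely on
$\Ob M$ from the right. Give $\ACat M$ the model structure for the orbits $M/H$
with $H\in\mathcal F$, and give $\ASSet{\nerve M}$ that of
Proposition~\ref{prop:reference}. Then $R\colon\ACat M\to\ASSet{\nerve M}$ is the
right adjoint of a Quillen equivalence, and it creates weak equivalences,
fibrations, homotopy pushouts, and homotopy pullbacks.
\end{thm}
\begin{proof}
We apply Proposition~\ref{prop:recognition} to the detecting families of
Example~\ref{ex:reference} and Theorem~\ref{thm:model}. The natural bijections
\[
\Hom\big((\nerve M)/H,RC\big)\cong(RC)^H_0\cong\Ob(C^H)\cong\Hom(M/H,C)
\]
show that the left adjoint sends $(\nerve M)/H$ to $M/H$, and that the unit is
the unique equivariant map preserving the class of $1$. The unit is therefore
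the composite
\[
(\nerve M)/H\longrightarrow\nerve(M/H)\xrightarrow{\ e\ }R(M/H)
\]
of the isomorphism \eqref{eq:free-quotient} and a weak equivalence.
\end{proof}

For $M=1$ this is Thomason's theorem.

\section{\texorpdfstring{$\bm G$}{G}-categories and \texorpdfstring{$\bm G$}{G}-global homotopy types}\label{sec:main}
Let $\phi\colon H\to G$ be a homomorphism from a finite group and $X$ a right
$H$-set. We write $EX\times_\phi G$ for the quotient of $EX\times G$ by the
action $(x,g)h=(xh,g\phi(h))$; it is a $G$-category by left multiplication. For
a $G$-category $C$, we let $H\times G$ act on $\Fun(EX,C)$ by
$((h,g)F)(x)=gF(xh)$.

The same formula makes $\Fun(\EM,C)$ an $\EM$-$G$-category. This is the
coinduction functor, right adjoint to the forgetful functor
$\ACat\EMG\to\ACat G$, and the unit is given by $\eta(c)(u)=uc$. For
$\phi\in\mathcal U_G$ we abbreviate
\[
O_\phi=\EM\times_\phi G=(\EM\times G)/\Gamma_\phi,
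\]
which we regard both as an $\EM$-$G$-category and as a $G$-category.

\begin{defi}
The \emph{homotopy fixed points} of a $G$-category $C$ along $\phi$ are
$C^{h\phi}=\Fun(EH,C)^\phi$. A map $f$ in $\ACat G$ is a \emph{$G$-global weak
equivalence} if $f^{h\phi}$ is a Thomason weak equivalence for every
homomorphism $\phi$ from a finite group to $G$.
\end{defi}

\begin{thm}[{Lenz \cite[Corollary~3.29 and Theorem~4.3]{lenz}}]\label{thm:main}
Let $G$ be a discrete group, and consider the sets of maps
\begin{align*}
I&=\{O_\phi\times(L\partial\Delta^n\hookrightarrow L\Delta^n):\phi\in\mathcal U_G,\ n\ge0\},\\
J&=\{O_\phi\times(L\Lambda^n_k\hookrightarrow L\Delta^n):\phi\in\mathcal U_G,\ n\ge1,\ 0\le k\le n\}.
\end{align*}
\begin{enumerate}
\item $\ACat\EMG$ has a unique model structure whose weak equivalences and
fibrations are the maps $f$ for which $f^\phi$ is a Thomason weak equivalence,
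respectively a Thomason fibration, for all $\phi\in\mathcal U_G$.
\item $\ACat G$ has a unique model structure whose weak equivalences are the
$G$-global weak equivalences and whose cofibrations are generated by $I$.
\item Both model structures are proper and combinatorial, cofibrantly generated
by $I$ and $J$, and their filtered colimits are homotopical.
\item Each of the functors
\[
\ACat G\xrightarrow{\ \Fun(\EM,\blank)\ }\ACat\EMG\xrightarrow{\ R\ }\ASSet\EMG
\]
is the right adjoint of a Quillen equivalence, and creates weak equivalences,
fibrations, homotopy pushouts, and homotopy pullbacks.
\end{enumerate}
\end{thm}

We need two computations with groupoids; compare \cite[Lemma~4.4]{lenz} and
\cite[Lemma~4.2.10]{g-global}.

\begin{lemma}\label{lemma:free}
Let $\phi\colon H\to G$ with $H$ finite, and let $X$ be a nonempty free right
$H$-set. Then $EX\times_\phi G$ is an orbit in $\ACat G$, and naturally in $C$
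we have an isomorphism and an equivalence of categories
\[
\Fun_G(EX\times_\phi G,C)\cong\Fun(EX,C)^\phi\xrightarrow{\ \simeq\ }C^{h\phi}.
\]
\end{lemma}
\begin{proof}
The isomorphism is restriction along $x\mapsto[x,1]$. It shows transitivity,
since every functor from $EX$ to a poset is constant. There are $H$-maps
$H\to X$ and $X\to H$. Any two functors into an indiscrete category are uniquely
isomorphic, and the isomorphism is equivariant if they are. So $EH\to EX$ is an
$H$-equivariant equivalence, and restriction along it gives the second map.
Finally, $(\blank)^{h\phi}$ preserves filtered colimits because $EH$ and $H$ are
finite.
\end{proof}

\begin{lemma}\label{lemma:unit}
Let $\phi\colon H\to G$ and $\psi\colon H'\to G$ belong to $\mathcal U_G$. Then
the unit $\eta\colon O_\psi\to\Fun(\EM,O_\psi)$ induces an equivalence of
categories on $\phi$-fixed points.
\end{lemma}
\begin{proof}
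Evaluation at $1$ is an equivalence and is left inverse to $\eta$. Hence $\eta$
is fully faithful, and so is $\eta^\phi$.

Let $F\colon\EM\to O_\psi$ be $\phi$-fixed. The projection
$q\colon\EM\times G\to O_\psi$ is the quotient by a free $H'$-action. By lifting
the morphisms $F(1\to u)$, we see that each lift of $F(1)$ extends to a unique
lift of $F$. So $H'$ permutes the lifts of $F$ simply transitively. Choose one;
it has the form $u\mapsto(f(u),g)$ for a map $f\colon\mathcal M\to\mathcal M$
and some $g\in G$. As $F$ is $\phi$-fixed, $u\mapsto(f(uh),\phi(h)g)$ is another
lift for every $h\in H$. Thus there is a unique $\alpha(h)\in H'$ such that
\begin{equation}\label{eq:alpha}
f(uh)=f(u)\alpha(h)\quad\text{for all }u,\qquad \phi(h)g=g\psi(\alpha(h)),
\end{equation}
and the first equation shows that $\alpha\colon H\to H'$ is a homomorphism.

Since $H$ is universal, the $H$-set $\alpha^*\omega$ embeds into $\omega$. In
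other words, there is a $v\in\mathcal M$ with $hv=v\alpha(h)$ for all $h$. Then
$x=q(v,g)$ is $\phi$-fixed, and the unique morphisms $(uv,g)\to(f(u),g)$ project
to an isomorphism $\theta\colon\eta(x)\cong F$. By \eqref{eq:alpha}, the morphism
$(uhv,\phi(h)g)\to(f(uh),\phi(h)g)$ is the translate of $(uv,g)\to(f(u),g)$ by
$\alpha(h)$. This says that $\phi(h)\theta_{uh}=\theta_u$, so $\theta$ is
$\phi$-fixed and $\eta^\phi$ is essentially surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $O_\phi$ are orbits in $\ACat\EMG$ by Example~\ref{ex:orbit} and in
$\ACat G$ by Lemma~\ref{lemma:free}. Apply Theorem~\ref{thm:model} to these two
families. By Lemma~\ref{lemma:free}, and since every finite group is isomorphic
to a universal one, the resulting weak equivalences in $\ACat G$ are the
$G$-global ones. A model structure is determined by its weak equivalences
together with either its cofibrations or its fibrations, so this proves
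(1)--(3).

In (4), the statement for $R$ is Theorem~\ref{thm:simplicial}. The statement for
$\Fun(\EM,\blank)$ follows from Proposition~\ref{prop:recognition}: we have
$\Fun(\EM,\blank)^\phi\cong\Fun_G(O_\phi,\blank)$, and the unit is a weak
equivalence on the generators by Lemma~\ref{lemma:unit}.
\end{proof}

\begin{rk}\label{rk:thin}
The orbits $EH\times_\phi G$ for $\phi\in\mathcal U_G$ give a second model
structure on $\ACat G$ with the same weak equivalences, in which fibrations are
tested on $(\blank)^{h\phi}$. The inclusion $H\to\mathcal M$ of free $H$-sets has
an equivariant retraction, so $EH\times_\phi G$ is a retract of $O_\phi$. Hence
the identity is a left Quillen equivalence from this model structure to that of
Theorem~\ref{thm:main}. This recovers \cite[Proposition~4.8]{lenz}, and for
$G=1$ it recovers Schwede's global model structure.
\end{rk}

We end with the proper equivariant statement. In \cite{lenz} it is deduced from
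a chain of four adjoints relating $G$-global and proper equivariant homotopy
theory, which we neither need nor reprove. For a finite subgroup $H\subset G$,
write $\times_H$ for $\times_\phi$ with $\phi$ the inclusion. Let $G$ act on $EG$
by $g\cdot x=xg^{-1}$. Then $EG\times\blank$ is left adjoint to
$\Fun(EG,\blank)$ with the action $(gF)(x)=gF(xg)$.

\begin{thm}[{Lenz \cite[Theorem~4.13]{lenz}}]
Consider the model structures on $\ACat G$ given by the three families of orbits
$G/H$, $EG\times_HG$, and $EH\times_HG$, where $H$ runs through the finite
subgroups of $G$. The last two have the same weak equivalences, which are tested
on the homotopy fixed points $\Fun(EH,\blank)^H$, and the functors
\[
\ACat G_{\{G/H\}}\xrightarrow{\ EG\times\blank\ }\ACat G_{\{EG\times_HG\}}
\xleftarrow{\ \id\ }\ACat G_{\{EH\times_HG\}}
\]
are left Quillen equivalences. All three model proper $G$-equivariant homotopy
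theory.
\end{thm}
\begin{proof}
The claims about the weak equivalences and the identity follow from
Lemma~\ref{lemma:free}, as in Remark~\ref{rk:thin}. For $EG\times\blank$ we use
Proposition~\ref{prop:recognition}, noting that
$\Fun(EG,\blank)^H\cong\Fun_G(EG\times_HG,\blank)$. The unit at $G/H$ is
\[
G/H\longrightarrow\Fun(EG,EG\times G/H)\cong\Fun(EG,EG)\times G/H,
\qquad y\longmapsto(\id,y).
\]
The fixed points of $\Fun(EG,EG)$ under any subgroup form an indiscrete category
containing $\id$. So the unit is an equivalence of categories on all fixed
points. The last claim is Theorem~\ref{thm:simplicial} for $M=G$.
\end{proof}

\end{document}
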